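\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Complete families of Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete family of $p$-dimensional complex abelian varieties, whose general member is the Prym variety of a finite cover of smooth curves, has at most $p-1$ moduli. No condition is imposed on the degree, the ramification or the monodromy of the cover. The same bound holds for compact subvarieties of the closure of any Prym locus, although the ambient moduli space contains compact subvarieties of dimension about $p^2/16$. The proof rests on a bound for the number of moduli of a family of curves which carries several holomorphic forms with constant periods.
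\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The moduli space $\cA_p$ of principally polarized complex abelian varieties is not compact, but it contains many compact subvarieties. The boundary of its Satake compactification has codimension $p$, so general complete intersections give compact subvarieties of dimension $p-1$. Following work of Keel and Sadun \cite{KS}, the largest possible dimension was determined by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}. It is $p-1$ for $p\le 15$, and $\lfloor \lfloor p/2\rfloor^2/4\rfloor$ for $p\ge 16$. The quadratic growth comes from compact Shimura varieties.

It is natural to ask whether these large families can be obtained from curves. Recall that a finite cover $f\colon X\to C$ of smooth connected projective curves has a \emph{Prym variety} $P(f)$, the identity component of the kernel of the norm map $J(X)\to J(C)$. The classical Prym varieties come from \'etale double covers, and the Jacobians come from covers of $\PP^1$. By the Riemann--Hurwitz formula, a family of $p$-dimensional Prym varieties has at most $3p$ moduli.

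The purpose of this paper is to show that complete families of Prym varieties never exceed the dimension of the complete intersections above.

\begin{theorem}\label{thm:main}
Let $Z\subset\cA_p$ be a compact irreducible subvariety, with $p\ge1$. Suppose that its very general point is isogenous to the Prym variety of a finite cover of smooth curves, of any degree and with any ramification. Then
\[ \dim Z\le p-1 .\]
\end{theorem}

The covers of a fixed topological type define a \emph{Prym locus} in a moduli space of polarized abelian varieties. Our bound also applies to subvarieties which lie entirely in the boundary of such a locus.

\begin{corollary}\label{cor:closure}
Every compact subvariety of the closure of a locus of $p$-dimensional Prym varieties has dimension at most $p-1$. In particular, this holds for the closure of the classical Prym locus in $\cA_p$.
\end{corollary}

For $p\le5$ the classical Prym locus is dense in $\cA_p$ \cite{Bea}, so the bound is attained. For any $p$, its closure contains all products of Jacobians. Products of compact surfaces in $\cA_3$ then give compact subvarieties of dimension $2\lfloor p/3\rfloor$, so the linear order of growth in Corollary~\ref{cor:closure} is correct. We do not prove that $p-1$ is attained for every $p$.

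\subsection{Forms with constant periods}
Let us describe the main tool. Consider a holomorphic family $\{X_t\}$ of smooth curves of genus $h\ge2$ over a ball $\Delta$, and identify all the groups $H^1(X_t,\CC)$. The \emph{number of moduli} of the family is the generic rank of its Kodaira--Spencer map.

\begin{definition}
A subspace $W\subset H^1(X_t,\CC)$ is \emph{flat} along $\Delta$ if it is contained in $H^0(X_t,K)$ for every $t\in\Delta$. It \emph{factors} at $t$ if it is pulled back by a morphism $X_t\to Y$ of degree at least two. It is \emph{non-factoring} if the points where it does not factor are dense in $\Delta$.
\end{definition}

\begin{theorem}\label{thm:flat}
Suppose that the family has $k$ moduli and carries a flat non-factoring subspace $W$ of dimension $u\ge4$.
\begin{enumerate}
\item We have $k\le\max\{\,h-u+1,\ (2h-5)/3\,\}$.
\item If a fiberwise involution $\iota$ acts by $-1$ on $W$, and $X_t/\iota$ has genus $g_0$, then $k\le\max\{\,g_0-u+3,\ (2g_0+1)/3\,\}$.
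\end{enumerate}
\end{theorem}

\begin{example}
The non-factoring hypothesis is necessary. The double covers of genus $h$ of a fixed curve of genus $u$ carry a flat subspace of dimension $u$, and they have $2h-4u+2$ moduli.
\end{example}

\subsection{Outline of the proof}
Suppose that a complete family of abelian varieties has at least as many moduli as its dimension. Then the same is true of one of its simple factors. In Section~\ref{sec:large} we show that such a factor has a flat subspace along a germ of small codimension. One cannot always take the codimension to be zero, but the dimension of the subspace exceeds it by at least five.

For double covers, and for covers of curves of small genus, this surplus is enough to conclude from Theorem~\ref{thm:flat}. For the remaining covers we push the forms down to the base curve and study them as sections of the Tschirnhausen bundle.

\subsection{Relation to existing literature}
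The closest earlier work is \cite{GMST}, and we use one of its main results, which we recall as Theorem~\ref{thm:GMST}. It implies Theorem~\ref{thm:main} for $p\le15$ and for $p=17$. For large $p$ we know of no earlier bound which essentially improves on the count $3p$ of parameters. Faber and van der Geer \cite{FvdG} studied complete subvarieties in connection with the Prym map, and Colombo and Frediani \cite{CF} bounded the dimension of totally geodesic submanifolds of the Prym locus.

Several of our tools are classical. The forms $\nu(\xi)$ of Section~\ref{sec:flat} are the adjoint forms of Collino and Pirola \cite{CP}. Lemma~\ref{lem:injective} is a version of a lemma of Arbarello and Cornalba \cite{AC}, and its proof is a local Castelnuovo--de Franchis argument as in \cite{GST}. The use of an involution in Corollary~\ref{cor:involution} goes back to Pirola \cite{Pir}. The filtration of a kernel bundle by general points is explained in \cite{Laz}, and the subfield in the proof of Theorem~\ref{thm:flat} plays the role of the stabilizer in the linear Kneser theorem \cite{HLX}. Finally, Landesman and Litt \cite{LL} combined a trace pairing with Clifford's theorem for vector bundles in order to study constant parts of the cohomology of covers. We use the same combination in Section~\ref{sec:higher}.

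\section{Background material}
Throughout this paper we work over $\CC$. An algebraic family has a smooth irreducible quasi-projective base $B$, which we freely replace by another such variety \'etale over it.

\subsection{Families and their moduli}
For a family $X$ of curves, or a family $A$ of polarized abelian varieties, we denote by $\mu(X)$ or $\mu(A)$ the dimension of the image of $B$ in the corresponding moduli space. An abelian variety has only countably many polarizations and isogeny factors. It follows that $\mu(A)$ depends only on the isogeny class of the family, and that $\mu(A)\le\mu(X)$ if $A$ is an isogeny factor of $J(X)$. We also have $\mu(A\times A')\le\mu(A)+\mu(A')$.

\begin{definition}
A family $A$ is \emph{complete} if the image of $B$ has compact closure in the moduli space. It is \emph{large} if it is complete, its geometric generic fiber is nonzero and simple, and $\mu(A)\ge\dim A$. Here $\dim A$ is the dimension of the fibers.
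\end{definition}

Completeness means that the generic fiber has potentially good reduction at every discrete valuation of $\CC(B)$ which is trivial on $\CC$. By the N\'eron--Ogg--Shafarevich criterion, it is inherited by isogeny factors.

We say that $t\in B$ is \emph{very general} if it avoids a suitable countable union of proper subvarieties. We choose this union so that the following hold.
\begin{itemize}
\item Every morphism from $X_t$ onto a curve of genus at least two, and every automorphism of that curve, extends over an \'etale neighborhood of $t$.
\item The Mumford--Tate groups, the gonalities and the ranks of the classifying maps of all the families involved take their generic values at $t$.
\end{itemize}
If an irreducible analytic subset of a ball in $B$ contains one very general point, then such points are dense in it.

\subsection{Mumford--Tate groups}\label{sec:MT}
Let $G$ be the generic Mumford--Tate group of a family $A$, acting faithfully on $V=H^1(A_t,\QQ)$. We recall the following facts from \cite{Sat,Del}.
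\begin{enumerate}
\item The simple factors $G_\tau$ of $G^{\mathrm{ad}}_\RR$ are absolutely simple, and each Galois orbit of them contains a noncompact one. The smallest special subvariety containing the family has dimension $\sum_\tau\dim D_\tau$, where $D_\tau$ is the Hermitian symmetric domain of $G_\tau$.
\item Up to a character, an irreducible constituent of $V_\CC$ is a tensor product of irreducible representations of the simply connected covers of the $G_\tau$. At most one noncompact factor acts nontrivially on it. The Hodge filtration is induced from that tensor factor. If there is no such factor, the constituent has a single Hodge type.
\item The possible representations of a noncompact factor are the following: the standard representation of $SU(a,b)$ or its dual; the standard representations of $Sp(2m,\RR)$ and $SO^*(2m)$; the exterior powers for $SU(m,1)$; and the spin or half-spin representations of $Spin(m,2)$.
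\end{enumerate}

We will need two further results.

\begin{theorem}[{\cite[Section 3]{GMST}}]\label{thm:GMST}
Let $A$ be a complete family. If $G^{\mathrm{ad}}$ is $\QQ$-simple and isotropic, that is, if the smallest special subvariety containing the family is indecomposable and noncompact, then $\mu(A)\le\dim A-1$.
\end{theorem}

\begin{theorem}[\cite{Har}]\label{thm:Harder}
Let $H$ be a semisimple group over a number field. If a variety of parabolic subgroups of $H$ has a point over every completion, then it has a rational point.
\end{theorem}

\subsection{Vector bundles on curves}
Let $C$ be a smooth curve of genus $g\ge2$. We will use the following standard facts \cite{ACGH,BGN}.
\begin{itemize}
\item (Clifford) A semistable bundle $\cN$ of slope between $0$ and $2g-2$ satisfies $h^0(\cN)\le\frac12\deg\cN+\rk\cN$.
\item (Hopf) If $E_1,E_2$ are nonzero spaces of sections of two line bundles, then $\dim E_1E_2\ge\dim E_1+\dim E_2-1$.
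\item The curves of gonality at most $n$ depend on at most $2g+2n-5$ moduli.
\end{itemize}

\begin{lemma}\label{lem:kernel}
Let $\Gamma$ be a smooth curve, and let $W\subset H^0(\Gamma,M)$ be a base point free space of dimension $u\ge3$ which maps $\Gamma$ birationally onto its image. Set $N=(W^\vee\otimes\cO)/M^{-1}$. For general points $y_1,\dots,y_{u-2}$ there is an exact sequence
\[ 0\to\bigoplus_{i=1}^{u-2}\cO(y_i)\to N\to M(-y_1-\dots-y_{u-2})\to0 .\]
\end{lemma}
\begin{proof}
Let $S=\sum y_i$. By the general position theorem, the sections in $W$ vanishing on $S$ form a base point free pencil of $M(-S)$. We apply the snake lemma to the evaluation maps onto $M(-S)$, $M$ and $M|_S$. This gives $0\to M^{-1}(S)\to N^\vee\to\bigoplus\cO(-y_i)\to0$, and we take the dual.
\end{proof}

\section{Curves with a flat subspace}\label{sec:flat}
In this section we prove Theorem~\ref{thm:flat}. We fix a family over a ball $\Delta$, with Kodaira--Spencer map $\kappa$ and with $k$ moduli, and a flat non-factoring subspace $W$ of dimension $u\ge2$.

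\subsection{Adjoint forms}
Let us integrate the form representing $w\in W$ along the fibers, starting from a local section of the family. We obtain a multivalued holomorphic function with constant periods. Its differential $\Omega_w$ is a closed holomorphic $1$-form on the total space. We are free to add to it a closed form pulled back from $\Delta$.

Let $V=\langle w_1,w_2\rangle$ be a plane in $W$, with lifts $\Omega_1,\Omega_2$ restricting to $\omega_1,\omega_2$ on $X_t$. For $\xi\in T_t\Delta$ and a local lift $\tilde\xi$ along $X_t$, we set
\[ \nu(\xi)=\Omega_1(\tilde\xi)\,\omega_2-\Omega_2(\tilde\xi)\,\omega_1\ \in H^0(X_t,K). \]
This is independent of $\tilde\xi$. Its class $\bar\nu(\xi)$ modulo $V$ is also independent of the choice of the $\Omega_i$.

The subspaces of $H^1(X_t,\CC)$ which are pulled back from other curves are defined over $\QQ$, so there are countably many of them. We choose $w_1$ outside all of those which do not contain $W$. Then $V$ factors only at the points where $W$ does.

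\begin{lemma}\label{lem:injective}
At a general point of $\Delta$ we have $\ker\bar\nu\subset\ker\kappa$. In particular, $k\le\rk\bar\nu$.
\end{lemma}
\begin{proof}
Suppose that this fails on an open set where both maps have constant rank. Through any point of this set there is a disc, with coordinate $t$, along which $\bar\nu=0$ and $\kappa\ne0$. Over this disc we have $\nu(\partial_t)=a(t)\omega_2-b(t)\omega_1$. We subtract $a\,dt$ from $\Omega_1$ and $b\,dt$ from $\Omega_2$, and obtain closed forms with $\Omega_1\wedge\Omega_2=0$.

Let $L$ be the field of meromorphic functions $\psi$ on the total space over the disc such that $d\psi\wedge\Omega_2=0$. It contains the nonconstant function $\phi=\Omega_1/\Omega_2$, and it is stable under $\psi\mapsto\psi'=d\psi/\Omega_2$. Near a point where $\omega_2\neq0$, the elements of $L$ are functions of a local primitive of $\Omega_2$. Therefore restriction embeds $L$ into $\CC(X_t)$ for every $t$.

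It follows that $L=\CC(Y)$ for a fixed curve $Y$, and that we have morphisms $X_t\to Y$. The forms $\omega_2=d\phi/\phi'$ and $\omega_1=\phi\,\omega_2$ are pulled back from forms on $Y$, which are necessarily holomorphic. If one of these morphisms had degree one, then all of them would, by the Riemann--Hurwitz formula. This is excluded by $\kappa\ne0$. Thus $V$ factors at every point of our open set, a contradiction.
\end{proof}

\begin{corollary}\label{cor:involution}
If a fiberwise involution $\tau$ acts by $-1$ on $W$, then $k$ is at most the genus of $X_t/\tau$.
\end{corollary}
\begin{proof}
We can choose the $\Omega_i$ to be anti-invariant, and then $\nu(\xi)$ is invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
We prove the two parts together, and refer to them as cases (1) and (2). We fix a general $t$, at which Lemma~\ref{lem:injective} holds and all automorphisms of $X=X_t$ extend to the nearby fibers. In case (1) we set $g_0=h$ and $\epsilon=2$, and in case (2) we set $\epsilon=0$. We must show that
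\begin{equation}\label{eq:goal}
k+\epsilon\le\max\{\,g_0-u+3,\ (2g_0+1)/3\,\}.
\end{equation}

\medskip\noindent\textbf{Step 1:} We bound $k$ by the sections of a vector bundle. Let $\varphi\colon X\to\Gamma$ be the morphism onto the normalization of the image of $X$ under the linear system $W$. Let $M\subset K_X$ be the line bundle generated by $W$, and let $N=(W^\vee\otimes\cO_X)/M^{-1}$.

For $\xi\in T_t\Delta$, the local sections $w\mapsto\Omega_w(\tilde\xi)$ of $W^\vee\otimes\cO_X$ are well defined modulo the image of $T_X$, which is contained in $M^{-1}$. They define a section $s_\xi\in H^0(N)$. If $s_\xi$ lies in the subspace $W^\vee\subset H^0(N)$, then $\bar\nu(\xi)=0$. Thus $k\le h^0(N)-u$ in case (1). In case (2) we take anti-invariant lifts $\Omega_w$, and we get $k\le\dim H^0(N)^-$, where the sign denotes an eigenspace of $\iota$.

Let $F$ be a general fiber of $\varphi$, and let $S_i=F_1+\dots+F_i$ be a sum of $i$ general fibers. We define
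\[
\begin{array}{llll}
\Sigma_F=H^0(\cO(F)), & r=\dim\Sigma_F-1, & H_i=H^0(K_X-S_i) & \text{in case (1)},\\[2pt]
\Sigma_F=H^0(\cO(F))^-, & r=\dim\Sigma_F, & H_i=H^0(K_X-S_i)^+ & \text{in case (2)}.
\end{array}
\]
In both cases $\dim H_0=g_0$, and $r$ is the dimension of the space of polar parts of $\Sigma_F$. We now pull back the sequence of Lemma~\ref{lem:kernel} from $\Gamma$. In case (2) the inclusion $M\subset K_X$ exchanges the two eigenspaces, since $W$ is anti-invariant. In both cases we obtain
\begin{equation}\label{eq:filtration}
k+\epsilon\le(u-2)r+\dim H_{u-2}.
\end{equation}

\medskip\noindent\textbf{Step 2:} We count the conditions imposed by the fibers. Let $a_i=\dim H_{i-1}-\dim H_i$. Since $F_i$ is general, $a_i$ is the dimension of the $\CC(\Gamma)$-span of $H_{i-1}$ in the space of rational forms on $X$. Hence the $a_i$ are non-increasing.

Functions with independent polar parts along $F$ are independent over $\CC(\Gamma)$, so the $\CC(\Gamma)$-span of $\Sigma_F$ has dimension at least $r$. For $i\le u-1$ there is a nonzero form in $W$ vanishing on $S_i$, and it multiplies $\Sigma_{F_i}$ into $H_{i-1}$. Therefore $a_i\ge r$ for these $i$.

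If $a_{u-3}>r$, then \eqref{eq:filtration} gives $k+\epsilon\le g_0-(u-3)$. If $a_{u-3}=r=0$, then $H_{u-4}=0$, and it gives $k+\epsilon\le0$. So we may assume that $a_{u-3}=r\ge1$.

\medskip\noindent\textbf{Step 3:} We produce an intermediate curve. Fix a nonzero $\omega\in W$, and let $\Lambda\subset\CC(X)$ be the $\CC(\Gamma)$-span of $H_{u-4}/\omega$. It has dimension $r$.

There is a nonzero form $\omega'\in W$ vanishing on $S_{u-4}+3F$, because this imposes at most $u-1$ conditions. Note that $\omega'/\omega\in\CC(\Gamma)$. The product of $\omega'$ with one or with three elements of $\Sigma_F$ lies in $H_{u-4}$. It follows that $\Sigma_F$ spans $\Lambda$, and that $\Lambda^3\subset\Lambda$. Hence $\Lambda+\Lambda^2$ is a field between $\CC(\Gamma)$ and $\CC(X)$. Let $Y$ be the corresponding curve.

In case (1) we have $1\in\Lambda$, so $Y\to\Gamma$ has degree $r$. In case (2) it has degree $2r$, and $\iota$ acts nontrivially on $Y$, with $\CC(Y)^-=\Lambda$. Thus $\Sigma_F$ realizes all the polar parts along a general fiber of $Y\to\Gamma$ in case (1), and all the anti-invariant ones in case (2). By the residue theorem, $Y$ has no nonzero holomorphic form in case (1), and no nonzero anti-invariant one in case (2). So $Y$ has genus zero in case (1) and genus at most one in case (2). In particular, the degree $m$ of $X\to Y$ is at least two.

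\medskip\noindent\textbf{Step 4:} Suppose that $m=2$. The trace of $W$ to $Y$ vanishes by Step 3, so the covering involution acts by $-1$ on $W$. Corollary~\ref{cor:involution} gives $k=0$ in case (1) and $k\le1$ in case (2). This implies \eqref{eq:goal}, since $h\ge4$ and $g_0\ge r\ge 1$.

Suppose now that $m\ge3$. We regard $H_{u-4}$ as a linear system on $X$ in case (1), and on $X/\iota$ in case (2). It has degree $2g_0-2-(u-4)rm$. The ratios of its elements are pulled back by a map of degree $m$, so
\[ \dim H_{u-4}\le\frac{2g_0-2}{m}-(u-4)r+1. \]
Since $\dim H_{u-2}\le\dim H_{u-4}-2r$, the inequality \eqref{eq:filtration} gives $k+\epsilon\le(2g_0+1)/3$. \qed

\section{Large families of abelian varieties}\label{sec:large}
We now find flat subspaces in the cohomology of a large family. All variations of Hodge structure in this section are complex, and are restricted to a ball in the base.

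\subsection{The structure of the variation}
\begin{proposition}\label{prop:structure}
Let $A$ be a large family. There are an integer $c\ge0$ and a variation $\UU$, with $\rk\UU^{0,1}=c$ and $\UU^{1,0}\neq0$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $H^1(A,\CC)$ contains the direct sum of $2c+5$ copies of $\UU$.
\item[(ii)] $H^1(A,\CC)$ contains the direct sum of $c+1$ copies of $\UU$. Moreover $c\ge1$, $\rk\UU^{1,0}\ge4c+5$ and $\dim A\ge10(c+1)^2$.
\end{enumerate}
In both cases $\dim A\ge\max\{16,28c\}$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:MT}. Since $A$ is simple, $V$ is irreducible. So $V_\CC=U_1\oplus\dots\oplus U_r$, where the $U_i$ are irreducible and Galois conjugate to each other. Let $n$ be the largest dimension of a tensor factor of $U_i$, and write $\dim U_i=nn'$. These numbers do not depend on $i$, and
\begin{equation}\label{eq:large}
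\tfrac12\,rnn'=\dim A\le\sum_\tau\dim D_\tau .
\end{equation}

Suppose that a noncompact $G_\tau$ acts on $U_i$ through a representation of dimension $x$. The tangent space of $D_\tau$ embeds into the space of maps between the two Hodge pieces of this representation, so $\dim D_\tau\le x^2/4$. If the representation is self-dual, these maps are symmetric or skew, so
\[ \dim D_\tau\le\delta(x):=x(x+2)/8. \]
If it is not self-dual, then $G_\tau$ also acts on the conjugate constituent, and $x^2/4\le2\delta(x)$. Therefore the right-hand side of \eqref{eq:large} is at most $\sum_i\delta(x_i)$, where $x_i$ is the dimension of the noncompact tensor factor of $U_i$, or zero if there is none. In particular $n\ge4n'-2$. We distinguish three cases.

\medskip\noindent\textbf{Case 1:} $n'\ge2$. Then $n>n'$, so each $U_i$ has a unique tensor factor of dimension $n$. The simple factors which act on the other tensor factors form a nonempty Galois-stable set, so one of them is noncompact. In a constituent where this occurs, the tensor factor of dimension $n$ belongs to a compact group. Over a ball, this constituent is a sum of $n$ copies of a variation $\UU$ of rank $n'$. After complex conjugation we may assume that $1\le c\le n'/2$.

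This constituent contributes at most $\delta(n')<nn'/2$, so
\[ \tfrac12\,rnn'\le(r-1)\delta(n)+\delta(n'). \]
It follows that $r\ge2$ and $n\ge4n'-1\ge2c+5$. For $n'\ge3$ we get $\dim A\ge n'(4n'-1)\ge28c$. For $n'=2$ we have $c=1$, and the inequality reads $rn\le(r-1)n(n+2)/8+1$. It forces $n\ge14$ when $r=2$ and $n\ge10$ when $r=3$, and we always have $n\ge7$. So $\dim A=rn\ge28$, and (i) holds.

\medskip\noindent\textbf{Case 2:} $n'=1$ and some $G_\tau$ is compact. When $n'=1$ the group $G^{\mathrm{ad}}$ is $\QQ$-simple, and all the $G_\tau$ act on the same number $\rho$ of constituents. A constituent on which a compact factor acts has a single Hodge type, so it differs from its conjugate. Hence $\rho\ge2$, and \eqref{eq:large} gives $rn/2\le(r-2)n^2/8$. It follows that $n\ge5$, and that
\[ \dim A=rn/2\ge2r^2/(r-2)\ge16. \]
A constituent of type $(1,0)$ gives (i), with $c=0$ and $\UU$ of rank one.

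\medskip\noindent\textbf{Case 3:} $n'=1$ and no $G_\tau$ is compact. By \eqref{eq:large}, some $\tau$ has $\dim D_\tau\ge\rho n/2$. Since $V$ is symplectic, we have $\rho\ge2$ unless the representation of $G_\tau$ is symplectic.

Consider the exterior powers for $SU(m,1)$ other than the standard representation and its dual, and the spin and half-spin representations for $m\ge5$. For these $\dim D_\tau=m$. We have $n>m$, and $n>2m$ in the symplectic cases, so they are excluded. For $SO^*(2m)$ we get $m(m-1)/2\ge2m$, so $m\ge5$. The spin representations with $m\le4$ are standard representations of groups of type $A$ or $C$. We are left with the standard representations of types $A$, $C$ and $D$, and their duals.

Write $G^{\mathrm{ad}}$ as the restriction of scalars of an absolutely simple group $H$ over a totally real field. By Theorem~\ref{thm:GMST}, $H$ is anisotropic. We now use the classification of the classical groups over local fields and number fields \cite{Ti1}, and the rationality properties of their representations \cite{Ti2}.

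If $H$ has type $C_1$, it comes from a quaternion division algebra. Then $\rho\ge2$, which contradicts $\dim D_\tau\ge\rho n/2$. Suppose that $H$ has type $C_m$ with $m\ge2$, or $D_m$ with $m\ge5$. Its real forms are all $Sp(2m,\RR)$ or all $SO^*(2m)$, up to isogeny. The parabolic subgroup which geometrically stabilizes an isotropic plane is then defined over every completion. This contradicts Theorem~\ref{thm:Harder}.

So $H$ is the adjoint unitary group of a Hermitian form over a division algebra with an involution of the second kind. Let $e$ be the degree of this algebra. It divides $n$, and the standard representation and its dual each occur at least $e$ times. Thus $\rho\ge2e$, and $n^2/4\ge en$ gives $n\ge4e$.

Consider the parabolic subgroup which geometrically stabilizes a flag with dimensions $(e,n-e)$. It is defined over every finite completion. Indeed, at a split place the local index of the algebra divides $e$. At a nonsplit place the algebra splits, and the Witt index is at least $(n-2)/2\ge e$. By Theorem~\ref{thm:Harder}, some real place has signature $(n-c,c)$ with $1\le c<e$.

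At this place $\dim D_\tau=c(n-c)<\rho n/2$. By \eqref{eq:large}, there is another place with $\dim D_\tau>\rho n/2$. Hence $n>4e$, so $n\ge5e$. We conclude that $n-c\ge4c+5$ and $\dim A\ge2en\ge10(c+1)^2$, and (ii) holds.
\end{proof}

\subsection{Flat subspaces along germs}
\begin{corollary}\label{cor:germ}
Let $A$ be a large family, and let $c$ be as in Proposition~\ref{prop:structure}. There is an integer $c'\ge0$ with
\[ \dim A\ge3c'+3c+7 \]
and the following property. Through any point of $B$ there is an analytic germ of codimension at most $c'$, along which a subspace of $H^1(A,\CC)$ of dimension $c'+c+5$ remains of type $(1,0)$.
\end{corollary}
\begin{proof}
A vector of $\UU^{1,0}$ remains of type $(1,0)$ along the zero set of $c$ holomorphic functions, and so do all its copies. In case (i) we use one vector and take $c'=c$. In case (ii) we use $c+5$ independent vectors and take $c'=c(c+5)$. The inequality follows from $\max\{16,28c\}\ge6c+7$ and $10(c+1)^2\ge3c^2+18c+7$.
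\end{proof}

\section{Prym varieties}
We now consider an algebraic family of covers $f\colon X\to C$ of degree $d$, where $C$ has genus $g$. We assume that the family $P$ of its Prym varieties is complete, of dimension $p$. The group $H^1(P,\QQ)$ is the kernel of the trace on $H^1(X,\QQ)$.

\subsection{Double covers and bases of small genus}
\begin{proposition}\label{prop:small}
Suppose that $P$ has a large isogeny factor, with integer $c$ as in Proposition~\ref{prop:structure}. If $d=2$, or if $g\le c+3$, then $\mu(P)\le p-1$.
\end{proposition}
\begin{proof}
We decompose $P$ into simple factors up to isogeny, and let $A_1,\dots,A_j$ be the large ones. We apply Corollary~\ref{cor:germ} to each of them at a very general point, and take an irreducible component of the intersection of the germs. Let $\Delta$ be its smooth locus, and let $c'$ be the sum of the integers $c'_i$. Then $\Delta$ has codimension at most $c'$, and it carries a flat subspace $W=\bigoplus W_i$ with $0\ne W_i\subset H^1(A_i,\CC)$. We have
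\begin{equation}\label{eq:surplus}
u=\dim W\ge c'+c+5,\qquad \sum_i\dim A_i\ge3c'+3c+7 .
\end{equation}

For each $t\in\Delta$ there is a smallest subfield of $\CC(X_t)$ to which $W$ descends. It is generated by the ratios of elements of $W$ and their iterated derivatives $\psi\mapsto d\psi/\omega$, for a nonzero $\omega\in W$. Among the very general points of $B$ which lie on $\Delta$, we choose one where the corresponding curve $D_t$ has the least genus. The morphism $X_t\to D_t$ extends to a family $X\to D$ over $B$. By our choice, $W$ is flat and non-factoring for $D$ over a ball around $t$ in $\Delta$.

The Hodge structure $H^1(A_i,\QQ)$ is simple at $t$, and its complexification meets $H^1(D,\CC)$ nontrivially. So it is contained in $H^1(D,\QQ)$. Let $P_D$ be the factor of $P$ with cohomology $H^1(P)\cap H^1(D)$, and let $p_D$ be its dimension. Then $p_D\ge\sum\dim A_i$, and a complement of $P_D$ in $P$ has no large factor. Therefore
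\[ \mu(P)\le\mu(D)+(p-p_D), \]
and it is enough to prove that $\mu(D)\le p_D-1$.

Suppose that $g\le c+3$, and let $h_D$ be the genus of $D$. We have $p_D\ge h_D-g$. By Theorem~\ref{thm:flat}(1) and \eqref{eq:surplus},
\[ \mu(D)\le c'+\max\{h_D-u+1,\ (2h_D-5)/3\}\le h_D-c-4\le p_D-1 .\]

Suppose that $d=2$. The covering involution $\iota$ acts by $-1$ on $W$, so it preserves the function field of $D$ and acts nontrivially on it. Then $P_D$ is isogenous to the Prym variety of $D\to D/\iota$. By the Riemann--Hurwitz formula, $D/\iota$ has genus at most $p_D+1$. By Theorem~\ref{thm:flat}(2) and \eqref{eq:surplus},
\[ \mu(D)\le c'+\max\{p_D-u+4,\ (2p_D+3)/3\}\le p_D-1 .\qedhere\]
\end{proof}

\subsection{Covers of higher degree}\label{sec:higher}
We now assume that $g\ge2$ and that $f$ is \emph{indecomposable}, meaning that there is no field strictly between $\CC(C)$ and $\CC(X)$. Let $R$ be the ramification divisor. The trace gives decompositions
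\[ f_*\cO_X=\cO_C\oplus\cE^\vee,\qquad f_*\cO_X(R)=\cO_C\oplus\cE, \]
where $\cE$ is the Tschirnhausen bundle, of rank $d-1$. We set $\gamma=g-1$ and $\beta=\deg\cE=\frac12\deg R$. The holomorphic forms on $X$ with zero trace are the sections of $K_C\otimes\cE$. We also set $\Pi=H^0(K_C\otimes\cE^\vee)$, which is a subspace of $H^0(f^*K_C)\subset H^0(K_X)$. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
p=\beta+(d-1)\gamma,\qquad h^0(\cE)=\beta-(d-1)\gamma+\dim\Pi .
\end{equation}
All the Harder--Narasimhan slopes of $\cE^\vee$ are nonpositive. Indeed, a semistable subsheaf pulls back to a semistable bundle on $X$ with a nonzero map to $\cO_X$.

\begin{lemma}\label{lem:fixedbase}
Consider a family over a ball of indecomposable covers of a fixed curve $C$, which carries a nonzero flat form $\omega$ with zero trace. Then its number of moduli is at most the generic value of $h^0(\cE)$.
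\end{lemma}
\begin{proof}
The space $W=f^*H^0(K_C)\oplus\CC\omega$ is flat. The smallest subfield to which $H^0(K_C)$ descends is $\CC(C)$, since $g\ge2$. The form $\omega$ does not descend to $C$, so $W$ is non-factoring.

We lift the forms on $C$ by pulling them back to the total space. A tangent vector $\xi$ has a unique meromorphic lift $\tilde\xi$ which is killed by the map to $C$, and the poles of this lift are bounded by $R$. We obtain a function $\Omega_\omega(\tilde\xi)\in H^0(\cO_X(R))$. If this function is constant, then $\bar\nu(\xi)=0$ for any plane in $W$. By Lemma~\ref{lem:injective}, the number of moduli is at most $h^0(\cO_X(R))-1=h^0(\cE)$.
\end{proof}

\begin{proposition}\label{prop:higher}
Suppose that $f$ is indecomposable of degree $d\ge3$, and that $P$ has a large isogeny factor whose integer $c$ satisfies $g\ge c+4$. Then $\mu(X)\le p-1$.
\end{proposition}
\begin{proof}
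The curve $X$ determines $f$ up to finitely many choices, so we may assume that the Kodaira--Spencer map of $X$ is injective on $B$. Suppose that $\dim B\ge p$. We know that $\gamma\ge c+3$ and $p\ge\max\{16,28c\}$.

\medskip\noindent\textbf{Step 1:} We claim that there are a submanifold $\Delta$ of codimension at most $c$, a very general point $t\in\Delta$ near which $\Delta\to\cM_g$ has constant rank, a subspace $E\subset H^0(K_C\otimes\cE)$ at $t$, and a nonzero $\omega\in E$, with the following properties.
\begin{enumerate}
\item[(a)] The form $\omega$ is flat along $\Delta$, and $\dim E\ge2c+5$.
\item[(b)] As a section of $K_C\otimes\cE$, the form $\omega$ has the least number of zeros among the nonzero elements of $E$.
\item[(c)] There is a subspace $H'\subset H^0(K_X)$ of codimension at most $c$ such that $T_t\Delta$ annihilates the quadratic differentials in $E\cdot H'$.
\end{enumerate}

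In case (i) of Proposition~\ref{prop:structure}, we keep one vector of $\UU^{1,0}$ flat, and we let $E$ be the span of its copies. All of $E$ is flat, so we take $H'=H^0(K_X)$ and choose $\omega$ to satisfy (b).

In case (ii), we let $E$ be the fiber of one copy of $\UU^{1,0}$. In the total space of this bundle we choose a vector $\omega$ with the least number of zeros, over a very general point. We keep it flat along $\Delta$. Property (b) persists at nearby points by semicontinuity. The Kodaira--Spencer classes map $E$ into $\UU^{0,1}$, so we take $H'$ to be the annihilator of $\UU^{0,1}$ under Serre duality.

\medskip\noindent\textbf{Step 2:} We bound the dimension of $\Delta$. Let $T_0\subset H^1(T_C)$ be the image of $T_t\Delta$. We apply Lemma~\ref{lem:fixedbase} to the fiber of $\Delta\to\cM_g$ through $t$. By semicontinuity of $h^0$, we get
\begin{equation}\label{eq:basic}
p-c\le\dim\Delta\le h^0(\cE)+\dim T_0 .
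\end{equation}

Let $\xi_X$ and $\xi_C$ be the Kodaira--Spencer classes of a vector in $T_t\Delta$. They have the same image in $H^1(X,f^*T_C)$. So for $\eta\in E$ and $\alpha\in\Pi$ we have
\[ \xi_X(\eta\alpha)=\xi_C(\Tr(\eta\alpha)). \]
Here $\Tr(\eta\alpha)\in H^0(K_C^2)$ is given by the duality between $\cE$ and $\cE^\vee$. Thus $T_0$ annihilates both $\Tr(\omega\,\Pi)$ and $\Tr(E\cdot(\Pi\cap H'))$.

Let $\cN\subset\cE^\vee$ be the annihilator of $\omega$, a subbundle of rank $d-2$. We set $y_0=h^0(K_C\otimes\cN)$ and $y_1=\dim\Pi-y_0$. Then $\dim\Tr(\omega\,\Pi)=y_1$, so $\dim T_0\le3\gamma-y_1$. By \eqref{eq:RR} and \eqref{eq:basic},
\begin{equation}\label{eq:star}
y_0\ge(2d-5)\gamma-c .
\end{equation}

On the other hand, the slopes of $K_C\otimes\cN$ are at most $2\gamma$, so Clifford's theorem gives $y_0\le(d-2)(\gamma+1)$. Hence $(d-3)(\gamma-1)\le c+1$. Since $\gamma\ge c+3$, we must have $d=3$.

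\medskip\noindent\textbf{Step 3:} We show that the cover has few branch points. Now $Q=\cN^{-1}$ is a line bundle, and we have an exact sequence
\[ 0\to\cL\to\cE\to Q\to0,\qquad \cL=K_C^{-1}(D), \]
where $D$ is the divisor of zeros of $\omega$. Let $q=\deg Q$ and $s=q-h^0(Q)$.

A nonzero element with zero trace generates the cubic extension $\CC(X)/\CC(C)$. So the map $\cO\oplus\cN\oplus\cN^2\to f_*\cO_X$ is injective, which gives $\beta\le3q$. The bundle $Q$ is nontrivial because $H^0(\cE^\vee)=0$, so $s\ge0$.

By the Riemann--Roch theorem $y_0=\gamma-s$, so \eqref{eq:star} says that $s\le c$. In particular $y_0>0$, so $Q$ is special, and Clifford's theorem gives $q\le2s+2$. Hence $\beta\le6c+6$. Since $2\gamma=p-\beta$, the lower bound on $p$ gives
\begin{equation}\label{eq:gamma}
\gamma\ge3c+5 .
\end{equation}

\medskip\noindent\textbf{Step 4:} We show that $E\subset H^0(K_C\otimes\cL)$. Otherwise $E$ generically generates $K_C\otimes\cE$. A general element of $E$ then vanishes only on the divisor of common zeros of $E$. By (b), this divisor is $D$.

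So $E$ consists of sections of $K_C\otimes\cE(-D)$, which is an extension of $K_C\otimes Q(-D)$ by $\cO_C$. The line bundle $K_C\otimes Q(-D)$ has degree $2q-\beta\le4c+4\le2\gamma$. By Clifford's theorem we get $\dim E\le1+(2c+3)$, which contradicts (a).

\medskip\noindent\textbf{Step 5:} We now reach a contradiction. The image of $\Pi$ in $H^0(K_C\otimes\cL^{-1})$ has dimension $y_1$. By \eqref{eq:RR} we have
\[ h^0(\cE)=\beta-\gamma-s+y_1 .\]

Suppose that $y_1>c$. The image of $\Pi\cap H'$ has dimension at least $y_1-c\ge1$. By Hopf's lemma, its product with $E$ has dimension at least $y_1+c+4$. So $\dim T_0\le3\gamma-y_1-c-4$, and \eqref{eq:basic} gives $p-c\le p-s-c-4$, which is impossible. Therefore $y_1\le c$, and
\[ 0\le h^0(\cE)\le\beta-\gamma-s+c .\]

If $h^0(Q)\le1$, then $\beta\le3q\le3s+3$. This gives $\gamma\le2s+c+3\le3c+3$, which contradicts \eqref{eq:gamma}.

If $h^0(Q)\ge2$, we subtract $h^0(Q)-2$ points from $Q$ and find that $C$ has gonality at most $s+2$. Since $t$ is very general, the same holds for the generic base curve of the family. So $\dim T_0\le2\gamma+2s+1$. Now \eqref{eq:basic} gives $\gamma\le s+2c+1\le3c+1$, which again contradicts \eqref{eq:gamma}.
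\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are countably many topological types of covers and countably many Hecke correspondences. So there is an algebraic family of covers whose Prym varieties are isogenous to the members of a family dominating $Z$. This family $P$ is complete, and $\mu(P)=\dim Z$.

We factor the cover into indecomposable ones. Then $P$ is isogenous to the product of their Prym varieties, and each of these is complete. Since $\mu$ is subadditive, it is enough to treat an indecomposable cover with $p\ge1$.

If $P$ has no large factor, then each simple factor $A$ has $\mu(A)\le\dim A-1$, and we add these inequalities. If $P$ has a large factor, then Proposition~\ref{prop:small} or Proposition~\ref{prop:higher} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
Let $Z$ be a compact irreducible subvariety of the closure. The space of admissible covers is proper \cite{HM}, so the closure of the graph of the Prym map surjects onto the closure of the Prym locus. Hence $Z$ is dominated by a family of admissible covers $X\to C$ of constant topological type, each of which is a limit of smooth covers whose Prym varieties tend to the corresponding point $A\in Z$.

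For a smooth cover, $J(X)$ is isogenous to $P\times J(C)$. We pass to the limit and compare the abelian parts of the semistable reductions. We find that $\prod_wJ(X_w)$ is isogenous to $A\times\prod_vJ(C_v)$, where $X_w$ and $C_v$ are the normalized components. Therefore $A$ is isogenous to
\[ \prod_wP(X_w\to C_{v(w)})\times\prod_vJ(C_v)^{\,n_v-1}, \]
where $C_{v(w)}$ is the image of $X_w$, and $n_v$ is the number of components over $C_v$.

Each factor is a complete family of Prym varieties of smooth covers, since $J(C_v)$ is the Prym variety of any cover $C_v\to\PP^1$. We apply Theorem~\ref{thm:main} to the nonzero factors and add the resulting inequalities.
\end{proof}

\end{document}
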